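\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ox}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathsf{id}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A short route to the category of weak bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm, G\'omez-Torrecillas and L\'opez-Centella identified weak (Hopf)
bialgebras with (Hopf) bimonoids in duoidal categories of bimodules, and
deduced an adjunction with small categories. A simpler proof is given, starting
from the axioms of a weak bialgebra. The second monoidal product is taken to be
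a corner of the tensor product of vector spaces, and its unit is shown to
represent certain linear functionals. The interchange law is then the plain
shuffle, and the bimonoid axioms become conditions on an ordinary
comultiplication and counit. The adjunction, and its restriction to groupoids
and weak Hopf algebras, are derived from one lemma on characters of the base
algebra.
\end{abstract}
\maketitle

\section*{Introduction.}

A bialgebra is a bimonoid in the category of vector spaces. For the {\em weak
bialgebras} of \cite{BNS}, an analogous statement was found by B\"ohm,
G\'omez-Torrecillas and L\'opez-Centella \cite{BGL}. Their main theorem says
that for a separable Frobenius algebra $R$, the bimodules over $R\ox R^{op}$
form a {\em duoidal category} \cite{AM} whose bimonoids are the weak bialgebras
with base algebra $R$, and whose Hopf monoids are the weak Hopf algebras among
them. From it they obtained a category $\mathsf{wba}$ of weak bialgebras, and a
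right adjoint to the linearization of small categories with finitely many
objects. Our aim is to reprove the theorem and this application, in the same
generality, by simpler means.

The proof in \cite{BGL} works with a tensor product twisted by the Nakayama
automorphism, explicit formulae for all structure maps, and a counit with values
in $R\ox R$. It draws on a long list of identities for the counital maps and
the antipode. A second route is available. By \cite[Section 5.3]{BL}, the
duoidal category is an instance of Street's construction \cite{Street} for a
map-monoidale in a monoidal bicategory. Its bimonoids can be read as
$\times_R$--bialgebras \cite{Tak}, and these are related to weak bialgebras by
the theorem of Szlach\'anyi \cite{Szl} and Schauenburg \cite{Sch}. Along this
route the computations are located in the last step. The proof below needs
neither bicategories nor $\times_R$--bialgebras, and it assumes no result about
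weak bialgebras. From \cite{BGL} we take only definitions.

In Section \ref{sec:duo} we realize the second monoidal product as a {\em
corner} $P(M\ox N)P$, for an idempotent $P$. The interchange law merely
permutes tensor factors, so its associativity axioms need no computation. We
also show that bimodule maps into the second monoidal unit are the same as
{\em balanced} linear functionals. Every axiom for a map into this unit thereby
becomes an equality of scalars. This universal property, used together with the
corners, is the main simplification. In Section \ref{sec:wba} it gives the
description of weak bialgebras (Theorem \ref{thm:obj}) with no structure to
transport: the bimonoid and the weak bialgebra have the same comultiplication
and the same counit functional. Morphisms are determined in Section
\ref{sec:mor}.

In Section \ref{sec:adj} we observe that the base algebra acts on a group-like
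element by characters, whose central idempotents are its source and target.
This replaces the analysis of group-like elements in \cite[Section 6]{BGL}.
The adjunction (Theorem \ref{thm:adj}) then follows by evaluating the
conditions on a morphism on a basis. Section \ref{sec:Hopf} treats the Hopf
case, without using that the antipode is anti-multiplicative or
anti-comultiplicative.

Several ingredients are known. Tensor products truncated by $\Delta(1)$ are
used in \cite{BS}, see also \cite[Remark 5.2]{Sch}. The corner itself occurs in
\cite[Paragraph 4.2]{BGL} as the image of a section. Our use of functionals is
akin to the two forms of the counit of a $\times_R$--bialgebra in
\cite[Section 2]{Sch}. The structure of the base algebra, reproved in
Proposition \ref{prop:base}, is due to \cite{Nill,BNS}. Approaching it through
the legs of the idempotent $\Delta(1)$ is also the point of view of
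\cite{VD,VDW}. The last step in Theorem \ref{thm:Hopf} is
\cite[Theorem 6.1]{Sch}, for which we include the usual convolution argument
(compare \cite{BLS}). Related results on groupoids with a fixed set of objects,
and on weak bialgebra structures on $k^n$, are in \cite{CHWW} and \cite{Zhou}.

\tableofcontents

\section{Preliminaries.}

We work over a field $k$. Repeated indices are summed over, and
$\Delta(h)=h_1\ox h_2$. The zero algebra is allowed.

\subsection{Duoidal categories}
A duoidal category has monoidal structures $(\circ,I)$ and $(\bullet,J)$, a
natural transformation
$\gamma:(A\bullet B)\circ(C\bullet D)\to(A\circ C)\bullet(B\circ D)$, and
morphisms $\mu_J:J\circ J\to J$, $\Delta_I:I\to I\bullet I$, $\tau:I\to J$,
subject to the following axioms.
\begin{itemize}
\item[(D1)] $(J,\mu_J,\tau)$ is a $\circ$--monoid and $(I,\Delta_I,\tau)$ is a
$\bullet$--comonoid.
\item[(D2)] For each of
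\begin{align*}
(A\bullet B)\circ(C\bullet D)\circ(K\bullet L)&\to
 (A\circ C\circ K)\bullet(B\circ D\circ L),\\
(A\bullet B\bullet C)\circ(D\bullet K\bullet L)&\to
 (A\circ D)\bullet(B\circ K)\bullet(C\circ L),
\end{align*}
the two ways of building it from $\gamma$ agree.
\item[(D3)] Up to unit constraints, $\gamma(\Delta_I\circ\id)$,
$\gamma(\id\circ\Delta_I)$, $(\mu_J\bullet\id)\gamma$ and
$(\id\bullet\mu_J)\gamma$ are identities.
\end{itemize}
A {\em bimonoid} is a $\circ$--monoid $(H,\mu,\eta)$ and a $\bullet$--comonoid
$(H,\Delta,\tilde\eps)$ such that
\begin{equation}\label{eq:bimonoid}
\Delta\mu=(\mu\bullet\mu)\gamma(\Delta\circ\Delta),\quad
\Delta\eta=(\eta\bullet\eta)\Delta_I,\quad
\tilde\eps\eta=\tau,\quad
\tilde\eps\mu=\mu_J(\tilde\eps\circ\tilde\eps).
\end{equation}

\subsection{Separable Frobenius algebras}
Such an algebra $R$ comes with a functional $\psi$ and finite bases
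$\{e_i\}$, $\{f_i\}$ satisfying
$$
\psi(re_i)f_i=r=e_i\psi(f_ir),\qquad e_if_i=1.
$$
The tensor $e_i\ox f_i$ is determined by $\psi$. The Nakayama automorphism
$\theta$ is defined by $\psi(xr)=\psi(\theta(r)x)$, so $\psi\theta=\psi$.
Pairing the first factor with elements of $R$ shows that
\begin{equation}\label{eq:frob}
re_i\ox f_i=e_i\ox f_ir,\quad
e_ir\ox f_i=e_i\ox\theta(r)f_i,\quad
\theta(e_i)\ox f_i=f_i\ox e_i.
\end{equation}
In particular $f_i\theta(e_i)=1$. We regard $R$ as a coalgebra via
$r\mapsto re_i\ox f_i$ and $\psi$.

Let $\ol R=\{\bar r: r\in R\}$ be the opposite algebra. The algebra
$R^e=R\ox\ol R$ is spanned by the products $x\bar y=\bar yx$. Put
$P:=e_i\ox\bar f_i\in R^e\ox R^e$. By \eqref{eq:frob},
\begin{equation}\label{eq:P}
(r\ox1)P=(1\ox\bar r)P,\qquad P(r\ox1)=P(1\ox\ol{\theta(r)}).
\end{equation}
Hence $P^2=(1\ox\bar f_i\bar e_i)P=P$. Note that $P\ox1$ and $1\ox P$ commute.

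\subsection{Weak bialgebras}
A weak bialgebra $H$ is an algebra and a coalgebra, with multiplicative
$\Delta$, such that
\begin{gather}
(\Delta(1)\ox1)(1\ox\Delta(1))=\Delta^2(1)=(1\ox\Delta(1))(\Delta(1)\ox1),
\label{eq:unit}\\
\eps(ab_1)\eps(b_2c)=\eps(abc)=\eps(ab_2)\eps(b_1c).\label{eq:counit}
\end{gather}
We put
$$
s(h):=1_1\eps(h1_2),\qquad t(h):=1_1\eps(1_2h),\qquad
\sqcap^L(h):=\eps(1_1h)1_2.
$$
In \cite{BGL}, $s$ and $t$ are denoted by $\sqcap^R$ and $\ol\sqcap^R$. The
{\em base algebra} is $s(H)$. We call $H$ a {\em weak Hopf algebra} if some
linear map $S:H\to H$ satisfies
\begin{equation}\label{eq:S}
h_1S(h_2)=\sqcap^L(h),\qquad S(h_1)h_2=s(h),\qquad S(h_1)h_2S(h_3)=S(h).
\end{equation}

\section{The duoidal category of bimodules.}\label{sec:duo}

Fix a separable Frobenius algebra $R$. The first monoidal structure on the
category $\mathsf{bim}(R^e)$ of $R^e$--bimodules is $\circ=\ox_{R^e}$, with
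unit $I=R^e$.

\begin{para}\textbf{Corners.}
For bimodules $M$ and $N$, put
$$
M\bullet N:=P(M\ox N)P\subseteq M\ox N .
$$
An element $x\bar y\in R^e$ acts, on either side, as the element $\bar y\ox x$,
which commutes with $P$. Both bracketings of a triple product give the same
bimodule, the corner of the idempotent $(P\ox1)(1\ox P)$. So $\bullet$ inherits
the associator of vector spaces.
\end{para}

\begin{para}\textbf{Balanced functionals.}\label{par:bal}
A linear functional $\varphi$ on a bimodule $M$ is {\em balanced} if
$$
\varphi(rm)=\varphi(\bar rm)\quad\text{and}\quad
\varphi(mr)=\varphi(m\ol{\theta(r)})\qquad(r\in R,\ m\in M).
$$
In this case $\varphi\ox\id:M\bullet N\to N$ and $\id\ox\varphi:N\bullet M\to N$
are bimodule maps. Indeed, an action on the factor $N$ is clearly preserved.
For an action on the factor $M$, balancedness adds or removes the bar, and then
\eqref{eq:P} moves it to $N$.

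For balanced $\varphi$ on $M$ and $\varphi'$ on $N$, define
\begin{equation}\label{eq:star}
(\varphi*\varphi')(m\circ n):=\varphi(me_i)\varphi'(f_in)
=\varphi(m\bar f_i)\varphi'(\bar e_in).
\end{equation}
The two expressions agree by the last identity in \eqref{eq:frob}. The first
lets elements of $R$ pass between $m$ and $n$, and the second does so for
$\ol R$. Thus $\varphi*\varphi'$ is a well-defined functional on $M\circ N$.
It is visibly balanced, and $*$ is associative. The unique balanced extension
of $\psi$ to $I$ is $\psi_I(x\bar y):=\psi(yx)$. It is a unit for $*$, because
$\psi(e_i)f_i=1=e_i\psi(f_i)$.
\end{para}

Let $J:=R\ox R$, with the actions
\begin{align*}
r(x\ox y)&=x\ox ry, & (x\ox y)r&=xr\ox y,\\
\bar r(x\ox y)&=x\ox y\theta^{-1}(r), & (x\ox y)\bar r&=rx\ox y.
\end{align*}
The functional $\omega:=\psi\ox\psi$ on $J$ is balanced, by the definition of
$\theta$.

\begin{lemma}\label{lem:J}
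\begin{itemize}
\item[(i)] Composition with $\omega$ is a bijection from the bimodule maps
$M\to J$ to the balanced functionals on $M$.
\item[(ii)] $J$ is a unit for $\bullet$, with constraints
$\lambda=\omega\ox\id$ and $\rho=\id\ox\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $a,b\in R$ we have $\omega(a(x\ox y)b)=\psi(xb)\psi(ay)$. So sending
$v\in J$ to the form $(a,b)\mapsto\omega(avb)$ identifies $J$ with the space of
bilinear forms on $R$. Given a balanced $\varphi$, there is therefore a unique
linear map $\tilde\varphi:M\to J$ with
$$
\omega(a\tilde\varphi(m)b)=\varphi(amb)\qquad(a,b\in R),
$$
and it is the only candidate. Since $\omega$ and $\varphi$ are balanced, this
equality extends to $a,b\in R^e$. For $c,d\in R^e$ it shows that
$\tilde\varphi(cmd)$ and $c\tilde\varphi(m)d$ define the same form, so they are
equal.

(ii) Let $u=1\ox1\in J$. Since $J=RuR$, the map $m\mapsto P(u\ox m)P$ is onto
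$J\bullet M$, by \eqref{eq:P}. It is a right inverse of $\lambda$, as
$\psi(e_i)\psi(e_j)\bar f_im\bar f_j=m$. So $\lambda$ is bijective. Likewise
$J=\ol Ru\ol R$ shows that $m\mapsto P(m\ox u)P$ inverts $\rho$. Both sides of
the triangle axiom are $\id\ox\omega\ox\id$.
\end{proof}

The shuffle $(a\ox b)\ox(c\ox d)\mapsto(a\circ c)\ox(b\circ d)$ factors through
the tensor product over $R^e\ox R^e$, and it is linear over this algebra on
both sides. So it restricts to the corners and gives a natural bimodule map
$$
\gamma:(A\bullet B)\circ(C\bullet D)\to(A\circ C)\bullet(B\circ D).
$$
Define bimodule maps $\Delta_I$, $\tau$ and $\mu_J$, using Lemma
\ref{lem:J}(i), by
$$
\Delta_I(x\bar y)=P(\bar y\ox x),\qquad\omega\tau=\psi_I,\qquad
\omega\mu_J=\omega*\omega.
$$

\begin{theorem}[{\cite[Theorem 4.3]{BGL}}]\label{thm:duo}
These data make $\mathsf{bim}(R^e)$ a duoidal category.
\end{theorem}

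\begin{proof}
(D1) Composed with $\omega$, the monoid axioms for $J$ are instances of the
associativity and unitality of $*$. The comonoid axioms for $I$ can be checked
on $1$. There they read $(P\ox1)(1\ox P)=(1\ox P)(P\ox1)$ and
$\psi(e_i)\bar f_i=1=e_i\psi(f_i)$.

(D2) Both composites are induced by the same permutation of tensor factors.

(D3) The first two maps send $z\in A\bullet B$ to $Pz=z$ and $zP=z$. For
$z\in J\bullet A$ and $w\in J\bullet B$, the second form of \eqref{eq:star}
gives
$$
\lambda(\mu_J\bullet\id)\gamma(z\circ w)
=\lambda(z\bar f_i)\circ\lambda(\bar e_iw)=\lambda(z)\circ\lambda(w).
$$
For $z\in A\bullet J$ and $w\in B\bullet J$, the first form gives
\[
\rho(\id\bullet\mu_J)\gamma(z\circ w)
=\rho(ze_i)\circ\rho(f_iw)=\rho(z)\circ\rho(w).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:same}
This is the duoidal category of \cite{BGL}. To see it, write
$m\bullet n:=P(m\ox n)P$. By \eqref{eq:P},
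\begin{equation}\label{eq:rel}
rmx\bullet n=m\bullet\ol{\theta(r)}\,n\,\bar x\qquad(r,x\in R).
\end{equation}
Conversely, imposing these relations on $M\ox N$ identifies $PzP$ with $z$,
since $f_i\theta(e_i)=1=e_if_i$. So \eqref{eq:rel} presents $M\bullet N$ as a
quotient of $M\ox N$, and this quotient is the product used in \cite{BGL}. In
this notation our maps take the form given there:
\begin{gather*}
\gamma((a\bullet b)\circ(c\bullet d))=(ae_i\circ c)\bullet(b\circ\bar f_id),
\qquad\Delta_I(x\bar y)=\bar y\bullet x,\\
\tau(x\bar y)=yf_i\ox xe_i,\qquad
\mu_J((x\ox y)\circ(x'\ox y'))=\psi(xy')\,x'\ox y.
\end{gather*}
\end{remark}

\section{Weak bialgebras as bimonoids.}\label{sec:wba}

\begin{lemma}\label{lem:dict}
A bimonoid in $\mathsf{bim}(R^e)$ is the same as an algebra and coalgebra $H$
with multiplicative $\Delta$, together with an algebra map $\eta:R^e\to H$
(omitted from the notation), such that
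\begin{itemize}
\item[(A1)] $\Delta(x\bar y)=P(\bar y\ox x)$ for $x,y\in R$;
\item[(A2)] $\eps$ is balanced and $\eps(r)=\psi(r)$ for $r\in R$;
\item[(A3)] $\eps(hh')=\eps(he_i)\eps(f_ih')$ for $h,h'\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
A $\circ$--monoid is an algebra with an algebra map $\eta$ from $R^e$. By Lemma
\ref{lem:J}, a $\bullet$--comonoid is a coalgebra whose comultiplication is a
bimodule map into $H\bullet H$ and whose counit $\eps=\omega\tilde\eps$ is
balanced. Since $(\mu\bullet\mu)\gamma$ is the multiplication of $H\ox H$, the
equations \eqref{eq:bimonoid} say in turn that $\Delta$ is multiplicative, that
(A1) holds, that $\eps\eta=\psi_I$, and that (A3) holds. The first two of these
already force $\Delta$ to be a bimodule map into $H\bullet H$.
\end{proof}

From (A1), multiplicativity and counitality we get
\begin{equation}\label{eq:act}
rh=h_1\eps(rh_2),\quad hr=h_1\eps(h_2r),\quad
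\bar rh=\eps(\bar rh_1)h_2,\quad h\bar r=\eps(h_1\bar r)h_2.
\end{equation}

\begin{proposition}\label{prop:base}
Let $H$ be a weak bialgebra. Then $R:=s(H)$ is a subalgebra, and it is
separable Frobenius with $\psi=\eps|_R$. Setting $\bar r:=\eps(r1_1)1_2$
extends its inclusion to an algebra map $R^e\to H$ satisfying {\rm(A1)--(A3)}.
\end{proposition}

\begin{proof}
Write the idempotent $p:=\Delta(1)$ as $e_i\ox b_i$, with both families
linearly independent. For now let $R$ and $L$ denote their spans. Axiom
\eqref{eq:unit} reads
$$
\Delta(e_j)\ox b_j=e_i\ox\Delta(b_i)=e_i\ox b_ie_j\ox b_j=e_i\ox e_jb_i\ox b_j .
$$
So $R$ commutes with $L$, and
\begin{equation}\label{eq:legs}
\Delta(r)=(1\ox r)p,\qquad\Delta(l)=(l\ox1)p\qquad(r\in R,\ l\in L).
\end{equation}
Conversely, $\Delta(h)=(1\ox h)p$ implies $h=s(h)\in R$. Hence $R=s(H)$ is the
set of solutions of this equation. It contains $1$, and it is closed under
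products because $1\ox R$ commutes with $p$.

By \eqref{eq:legs} we have $rh=h_1\eps(rh_2)$ and $lh=\eps(lh_1)h_2$. By
\eqref{eq:counit}, the element $\bar r\in L$ satisfies $\eps(\bar rh)=\eps(rh)$.
Therefore
\begin{equation}\label{eq:key}
(r\ox1)p=1_1\eps(r1_2)\ox1_3=1_1\ox\eps(\bar r1_2)1_3=(1\ox\bar r)p.
\end{equation}
Any $h$ is recovered from $(h\ox1)p$, or from $(1\ox h)p$, by applying $\eps$
to the other factor. So \eqref{eq:key} shows that $r\mapsto\bar r$ is
injective, unital and anti-multiplicative. It is onto $L$, as
$\dim R=\dim L$.

Write $b_i=\bar f_i$. The definition of $\bar r$ now says $r=\psi(re_i)f_i$.
Thus $\psi(f_je_i)=\delta_{ij}$, and so $r=e_i\psi(f_ir)$ as well. By
\eqref{eq:key}, $p=p^2=(1\ox\bar f_i\bar e_i)p$, whence $e_if_i=1$. So $R$ is
separable Frobenius, and $p$ is the image of $P$.

Condition (A1) follows from \eqref{eq:legs}. We have seen that
$\eps(\bar rh)=\eps(rh)$, and with this the first equality of
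\eqref{eq:counit} gives (A3). The second gives
$\eps(hr)=\eps(h\bar f_i)\psi(e_ir)=\eps(h\ol{\theta(r)})$, which completes
(A2).
\end{proof}

\begin{theorem}[{\cite[Theorem 4.11]{BGL}}]\label{thm:obj}
For any separable Frobenius algebra $R$, the bimonoids in $\mathsf{bim}(R^e)$
correspond bijectively to the weak bialgebras $H$ equipped with an isomorphism
$R\to s(H)$ of separable Frobenius algebras.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:base} and Lemma \ref{lem:dict}, such a weak bialgebra
is a bimonoid. Conversely, let $(H,\eta)$ be as in Lemma \ref{lem:dict}. By
(A1), $\Delta^2(1)$ is the product of the commuting elements $P\ox1$ and
$1\ox P$, which is \eqref{eq:unit}. By (A2), (A3) and \eqref{eq:act},
\begin{align*}
\eps(ab_1)\eps(b_2c)&=\eps(ae_i)\eps(\bar f_ib_1)\eps(b_2c)
 =\eps(ae_i)\eps(\bar f_ibc)=\eps(abc),\\
\eps(ab_2)\eps(b_1c)&=\eps(ae_i)\eps(f_ib_2)\eps(b_1c)
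 =\eps(ae_i)\eps(f_ibc)=\eps(abc).
\end{align*}
So $H$ is a weak bialgebra.

The map $\eta|_R$ is injective, since $\psi=\eps\eta|_R$ is non-degenerate.
From $\Delta(1)=\eta(e_i)\ox\eta(\bar f_i)$ and $\eps\eta=\psi_I$ we read off
$$
s(H)\subseteq\eta(R),\qquad s\eta(r)=\eta(r),\qquad
\eps(\eta(r)1_1)1_2=\eta(\bar r).
$$
Thus $\eta|_R$ is an isomorphism onto $s(H)$, and $\eta$ is its extension given
by Proposition \ref{prop:base}. Neither construction changes the algebra or the
coalgebra, so they are mutually inverse.
\end{proof}

From now on $R$ is the base algebra of a weak bialgebra $H$. By (A2) and
\eqref{eq:frob},
\begin{equation}\label{eq:st}
s(h)=\eps(he_i)f_i,\qquad t(h)=e_i\eps(f_ih),\qquad
\sqcap^L(h)=\eps(e_ih)\bar f_i=\ol{\theta t(h)}.
\end{equation}
Hence $\psi(s(h)r)=\eps(hr)$ and $\psi(rt(h))=\eps(rh)$. Moreover
$s(r)=t(r)=s(\bar r)=r$, so $s\,\sqcap^L=\theta t$. Finally, \eqref{eq:act}
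gives
\begin{equation}\label{eq:coact}
\begin{gathered}
h_1\ox s(h_2)=he_i\ox f_i,\qquad t(h_2)\ox h_1=e_i\ox f_ih,\\
h_1\ox\sqcap^L(h_2)=P(h\ox1).
\end{gathered}
\end{equation}

\section{The morphisms of $\mathsf{wba}$.}\label{sec:mor}

\begin{definition}\label{def:wba}
A morphism $H\to H'$ in $\mathsf{wba}$ is a coalgebra map $Q$ such that
\begin{equation}\label{eq:mor}
Qs=s'Q,\quad Qt=t'Q,\quad Q\theta t=\theta't'Q,\quad
Q(hh')=Q(he_i)Q(f_ih').
\end{equation}
\end{definition}

These maps are closed under composition, and the bijective ones are
isomorphisms. Indeed, the last condition says that $Q$ is multiplicative on the
image $U\subseteq H\ox H$ of the idempotent $h\ox h'\mapsto he_i\ox f_ih'$. Now
$U$ is the equalizer of the maps sending $h\ox h'$ to $he_i\ox f_i\ox h'$ and
to $h\ox e_i\ox f_ih'$. (For one inclusion use \eqref{eq:frob}, and for the
other multiply the last two factors.) By \eqref{eq:coact}, this equalizer is
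preserved by every coalgebra map commuting with $s$ and $t$.

The rest of this section shows that Definition \ref{def:wba} agrees with the
duoidal definition in \cite{BGL}. The later arguments do not depend on it.

\begin{para}\textbf{Morphisms of bimonoids.}
Let $q:R\to R'$ be a coalgebra map with $q\theta=\theta'q$. Its transpose
$q^*:R'\to R$, given by $\psi(q^*(r')r)=\psi'(r'q(r))$, is an algebra map. It
commutes with the Nakayama automorphisms too, since $\theta^*=\theta^{-1}$.
Hence
\begin{equation}\label{eq:q}
\psi(rq^*(r'))=\psi'(q(r)r'),\qquad q(e_i)\ox f_i=e'_i\ox q^*(f'_i).
\end{equation}
We let $R'^e$ act on $R^e$--bimodules through $q^*$, and omit $q^*$ from the
notation. By \eqref{eq:P}, $P'P=P=PP'$. The two duoidal structures are compared
in \cite{BGL} by the inclusions $M\bullet N\subseteq M\bullet'N$, by the maps
$m\circ n\mapsto me_i\bar f_j\circ'f_i\bar e_jn$, and by $q\ox q$ on both
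units.

A {\em morphism of bimonoids} \cite[Definition 2.3]{BGL} consists of such a $q$
and an $R'^e$--bimodule map $Q:H\to H'$ making four diagrams commute. Evaluated
on elements of the corners, the diagrams are
\begin{align}
\Delta'Q&=(Q\ox Q)\Delta,\tag{M1}\\
\tilde\eps'Q&=(q\ox q)\tilde\eps,\tag{M2}\\
(ae_i\bar f_j\circ'f_i\bar e_jb)\ox Q(hh')
 &=(a\bar f_j\circ'\bar e_jb)\ox Q(he_i)Q(f_ih'),\tag{M3}\\
q(e_i)\ol{q(y)}\ox Q(x\bar f_i)&=e'_i\,\ol{q(y)}\ox q(x)\bar f'_i.\tag{M4}
\end{align}
Here $x,y\in R$, and $a\ox h\in A\bullet H$ and $b\ox h'\in B\bullet H$ (sums
understood), for arbitrary $R^e$--bimodules $A$ and $B$.
\end{para}

As a test object we use the bimodule $G:=R\ox\ol R\ox R$. Here $R$ acts from
the left on the first factor and from the right on the last, and $\ol R$ acts
from both sides on the middle one.

\begin{theorem}[{\cite[Theorem 4.12]{BGL}}]\label{thm:mor}
The assignment $(q,Q)\mapsto Q$ is a bijection from the morphisms of bimonoids
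$H\to H'$ to $\mathsf{wba}(H,H')$.
\end{theorem}

\begin{proof}
We may assume $H\ne0$. Tested against the forms in the proof of Lemma
\ref{lem:J}(i), (M2) says $\eps'(r'Q(h)r'')=\eps(r'hr'')$ for $r',r''\in R'$.
So a bimodule map satisfies (M1) and (M2) exactly when it is a coalgebra map.
By \eqref{eq:act} and balancedness, a coalgebra map $Q$ is a bimodule map
exactly when $\eps'(Q(h)r')=\eps(hr')$ and $\eps'(r'Q(h))=\eps(r'h)$. This
means $s'Q=qs$ and $t'Q=qt$.

By \eqref{eq:q}, the left side of (M4) is $e'_i\ol{q(y)}\ox Q(x)\bar f'_i$. So
(M4) is equivalent to $q=Q|_R$: for necessity, take $\psi(y)=1$ and apply
$\psi'\ox\psi'$ to the factor $R'^e$. Thus (M1), (M2) and (M4) imply the first
three conditions in \eqref{eq:mor}. Conversely, a coalgebra map satisfying
these three restricts to a map $q:R\to R'$ commuting with the Nakayama
automorphisms. It is a coalgebra map by the first identity in
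\eqref{eq:coact}, so the above equivalences apply to it.

It remains to compare (M3) with the vanishing of
$D(h,h'):=Q(hh')-Q(he_i)Q(f_ih')$. On the left of (M3), \eqref{eq:P} moves
$e_i$ and $f_i$ to the factors $H$, where they cancel because
$\ol{\theta(e_i)}\,\bar f_i=1$. So (M3) says
\begin{equation}\label{eq:D}
(a\bar f_j\circ'\bar e_jb)\ox D(h,h')=0,
\end{equation}
and it holds if $D=0$. For the converse take $A=B=G$, with the elements
$(1\ox1\ox1)\bullet h$ and $(1\ox1\ox1)\bullet h'$. Apply to \eqref{eq:D} the
map $G\circ'G\to\ol R$,
$$
(x\ox l\ox y)\circ'(v\ox m\ox w)\mapsto
\psi(x)\psi(ye'_n)\psi(f'_nv)\psi(w)\,lm,
$$
which is well defined by \eqref{eq:frob}. The result is
$1\ox D(h\ol{\theta'(e'_n)},\bar f'_nh')=0$. Since $Q$ is a bimodule map,
elements of $\ol{R'}$ pass between the two arguments of $D$. Hence
$D(h,h')=0$.
\end{proof}

\section{Group-like elements and the right adjoint.}\label{sec:adj}

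An element $g$ is {\em group-like} if $\Delta(g)=g\ox g$ and $\eps(g)=1$. In
any coalgebra the group-like elements are linearly independent. They span it
exactly when it is pointed and cosemisimple.

\begin{lemma}\label{lem:char}
Let $g\in H$ be group-like. Put $\chi(r):=\eps(rg)$ and $\xi(r):=\eps(gr)$ for
$r\in R$.
\begin{itemize}
\item[(i)] We have $rg=\bar rg=\chi(r)g$ and $gr=g\bar r=\xi(r)g$.
\item[(ii)] The element $z=t(g)$ satisfies
$$
z=e_i\chi(f_i)=\chi(e_i)f_i=\theta(z),\qquad rz=zr=\chi(r)z,\qquad\chi(z)=1.
$$
The same holds for $z=s(g)$, with $\xi$ in place of $\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:act} and (A2), $rg=\bar rg=\chi(r)g$ and
$gr=g\ol{\theta(r)}=\xi(r)g$. So $\chi$ and $\xi$ are algebra maps $R\to k$.
Put $z=e_i\chi(f_i)$ and $z'=\chi(e_i)f_i$. Then $\chi(z)=\chi(z')=1$, and
\eqref{eq:frob} gives $rz=\chi(r)z$, $z'r=\chi(r)z'$ and $\theta(z)=z'$.
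Therefore $z=z'z=z'$. The same argument applies to $\xi$, so (ii) follows from
\eqref{eq:st}. Finally $\xi(r)=\psi(s(g)r)$ and $\theta$ fixes $s(g)$. So
$\xi\theta=\xi$, which completes (i).
\end{proof}

\begin{para}\textbf{The category $\mathsf g(H)$.}
Let $\mathsf g(H)$ be the set of group-like $g$ for which $s(g)$ and $t(g)$ are
group-like. It is the set of morphisms of a category, with source $s$, target
$t$ and composition given by the product of $H$. The objects are the group-like
elements of $H$ lying in $R$, so there are at most $\dim R$ of them.

Indeed, $gs(g)=g=t(g)g$ by Lemma \ref{lem:char}. If $s(g)=t(g')$, then
$\eps(gg')=\eps(gt(g'))=1$ by (A3), so $gg'$ is group-like. The algebra $R$
acts on $gg'$ from the left as on $g$, and from the right as on $g'$. Hence
$t(gg')=t(g)$ and $s(gg')=s(g')$.
\end{para}

\begin{para}\textbf{The weak bialgebra $\mathsf k(A)$.}
Let $\mathsf{cat}$ be the category of small categories with finitely many
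objects. For $A$ in $\mathsf{cat}$, let $\mathsf k(A)$ be the usual weak
bialgebra with the morphisms of $A$ as a basis of group-like elements. The
product of two morphisms is their composite if it exists, and zero otherwise.
Here $\Delta(1)=\sum_xx\ox x$, summed over the identity morphisms. These serve
as both $e_i$ and $f_i$, we have $\theta=\id$, and $s,t$ extend the source and
target maps of $A$.
\end{para}

\begin{theorem}[{\cite[Theorem 7.1, Proposition 7.2]{BGL}}]\label{thm:adj}
Linear extension and restriction make $\mathsf k:\mathsf{cat}\to\mathsf{wba}$
and $\mathsf g:\mathsf{wba}\to\mathsf{cat}$ functors, and
$\mathsf k\dashv\mathsf g$. The unit is invertible. The counit is invertible at
$H$ if and only if $H$ is pointed and cosemisimple.
\end{theorem}

\begin{proof}
Evaluate Definition \ref{def:wba} on the basis of $\mathsf k(A)$. A linear map
$Q:\mathsf k(A)\to H$ is a coalgebra map when every $Q(a)$ is group-like. The
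first two conditions in \eqref{eq:mor} say that $Q$ preserves sources and
targets, and they force $Q(a)\in\mathsf g(H)$. The third then holds by Lemma
\ref{lem:char}(ii). The fourth says $Q(ab)=Q(a)Q(b)$ for composable $a,b$, and
$0=0$ for other pairs. So restriction is a bijection
$$
\mathsf{wba}(\mathsf k(A),H)\cong\mathsf{cat}(A,\mathsf g(H)).
$$
By linear independence of group-like elements, $\mathsf{gk}(A)=A$. Taking
$H=\mathsf k(A')$ shows that $\mathsf k$ is a functor. Taking $A=\mathsf g(H)$
shows that the inclusion $\mathsf{kg}(H)\to H$ is a morphism. Composing it with
any morphism $H\to H'$ shows that the latter restricts to a functor
$\mathsf g(H)\to\mathsf g(H')$. The bijection is then plainly natural. Its unit
is the identity and its counit is the inclusion.

If the counit is invertible, then $H$ is spanned by group-like elements.
Conversely, suppose that it is so spanned. By Lemma \ref{lem:char}(i),
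$(r-\bar r)H=0$, so $r=\bar r$. For $g$ group-like and $z\in\{s(g),t(g)\}$,
(A1) and Lemma \ref{lem:char}(ii) give $\Delta(z)=e_i\ox f_iz=z\ox z$, and
$\eps(z)=\eps(g)=1$. So every group-like element is in $\mathsf g(H)$. The
counit is therefore bijective, hence invertible.
\end{proof}

\section{The Hopf case.}\label{sec:Hopf}

Following \cite[Definition 8.1]{BGL}, a bimonoid $H$ is a {\em Hopf monoid} if
the maps
$$
\beta_{A,B}=(\id\bullet\mu)\gamma((\id\bullet\Delta)\circ\id):
(A\bullet H)\circ(B\bullet H)\to((A\bullet H)\circ B)\bullet H
$$
are invertible for all $A$ and $B$. In our case $\beta_{A,B}$ sends
$(a\bullet h)\circ(b\bullet h')$ to $((a\bullet h_1)\circ b)\bullet h_2h'$.

\begin{theorem}[{\cite[Proposition 8.3]{BGL}}]\label{thm:Hopf}
Under the bijection of Theorem \ref{thm:obj}, Hopf monoids correspond to weak
Hopf algebras.
\end{theorem}

\begin{proof}
We may assume $H\neq0$. By Remark \ref{rem:same}, the domain and codomain of
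$\beta_{A,B}$ are quotients of $A\ox H\ox B\ox H$. Each relation identifies an
action on one factor of $a\ox h\ox b\ox h'$ with an action on another:
$$
\begin{array}{l|l|l}
\text{both}&a\bar r\sim\bar rb&
 ra\sim\ol{\theta(r)}h,\quad ar\sim h\bar r,\quad br\sim h'\bar r\\[2pt]
\text{domain}&hr\sim rh'&rb\sim\ol{\theta(r)}h'\\[2pt]
\text{codomain}&rh\sim\ol{\theta(r)}h'&rb\sim hr
\end{array}
$$
The middle column produces $C:=A\ox_{\ol R}B$, the space $H\ox_RH\cong U$ (the
span of the elements $he_i\ox f_ih'$), and a quotient of $H\ox H$ isomorphic to
$V:=P(H\ox H)$. Let $T=R^e\ox R^e$ act on $C$ by the four actions of $R$. The
last column exhibits the domain as $C\ox_TU$ and the codomain as $C\ox_TV$.
The map
$$
\mathsf{can}:U\to V,\qquad h\ox h'\mapsto h_1\ox h_2h',
$$
is $T$--linear by (A1) and \eqref{eq:P}, and $\beta_{A,B}=C\ox_T\mathsf{can}$.
For $A=B=G$ the $T$--module $C$ is free of rank $\dim R>0$. So $H$ is a Hopf
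monoid if and only if $\mathsf{can}$ is bijective.

For a linear map $f:H\to H$ put $\hat f(h\ox h'):=h_1\ox f(h_2)h'$. This turns
convolution into composition. It is a bijection onto the left $H$--colinear,
right $H$--linear endomorphisms of $H\ox H$, with inverse
$F\mapsto(\eps\ox\id)F(-\ox1)$. By \eqref{eq:coact}, $s$ and $\sqcap^L$
correspond to projections $\pi_U$ and $\pi_V$ onto $U$ and $V$. The identity
corresponds to $c:=\mathsf{can}\,\pi_U$. So \eqref{eq:S} becomes
$$
c\hat S=\pi_V,\qquad\hat Sc=\pi_U,\qquad\hat Sc\hat S=\hat S.
$$
Any solution restricts to an inverse of $\mathsf{can}$. Conversely, if
$\mathsf{can}$ is bijective, then $\mathsf{can}^{-1}\pi_V$ is a solution which
is left $H$--colinear and right $H$--linear.
\end{proof}

\begin{theorem}[{\cite[Theorem 8.4]{BGL}}]\label{thm:grp}
For a weak Hopf algebra $H$, the category $\mathsf g(H)$ contains all
group-like elements and is a groupoid. The adjunction
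$\mathsf k\dashv\mathsf g$ restricts to the full subcategories of groupoids and
of weak Hopf algebras.
\end{theorem}

\begin{proof}
Let $g$ be group-like, with $\chi,\xi$ as in Lemma \ref{lem:char}. Put
$x=s(g)$, $y=t(g)$ and $v=S(g)$. By \eqref{eq:S}, \eqref{eq:st} and
$\theta(y)=y$,
$$
vg=x,\qquad gv=\bar y,\qquad vgv=v.
$$
So Lemma \ref{lem:char}(i) gives $x\bar r=\xi(r)x$ and
$r\bar y=\chi(r)\bar y$. By (A1) and Lemma \ref{lem:char}(ii),
$$
\Delta(x)=e_i\ox x\bar f_i=x\ox x,\quad
\Delta(\bar y)=e_i\bar y\ox\bar f_i=\bar y\ox\bar y,\quad
x\bar x=x,\quad y\bar y=\bar y.
$$
Thus $x$ and $\bar y$, which have counit $1$, are group-like. Apply the third
equality to $\bar y$ in place of $g$. Since $s(\bar y)=y$, it gives
$y\bar y=y$. Hence $y=\bar y$ is group-like, and $g\in\mathsf g(H)$.

Now $vy=v=xv$, so
$$
\Delta(v)=\Delta(v)(gv\ox gv)=\Delta(vg)(v\ox v)=v\ox v.
$$
As $v\ne0$, it is group-like, and so it lies in $\mathsf g(H)$. From
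$vr=vyr=\chi(r)v$ and $rv=rxv=\xi(r)v$ we get $s(v)=y$ and $t(v)=x$. Thus $v$
is inverse to $g$. In the other direction, for a groupoid $A$ the map
$a\mapsto a^{-1}$ satisfies \eqref{eq:S} on the basis of $\mathsf k(A)$.
\end{proof}

An adjunction restricts to an equivalence on the objects at which its unit and
counit are invertible. So Theorems \ref{thm:adj} and \ref{thm:grp} yield the
following.

\begin{corollary}[{\cite[Corollaries 7.3 and 8.5]{BGL}}]
The functor $\mathsf k$ is an equivalence from $\mathsf{cat}$ to the full
subcategory of $\mathsf{wba}$ on the pointed cosemisimple weak bialgebras.
Under it, groupoids correspond to pointed cosemisimple weak Hopf algebras.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AM} M. Aguiar and S. Mahajan, {\em Monoidal Functors, Species and Hopf
Algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem{BGL} G. B\"ohm, J. G\'omez-Torrecillas and E. L\'opez-Centella,
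{\em On the category of weak bialgebras}, arXiv:1306.1459.

\bibitem{BL} G. B\"ohm and S. Lack, {\em Hopf comonads on naturally Frobenius
map-monoidales}, arXiv:1411.5788.

\bibitem{BLS} G. B\"ohm, S. Lack and R. Street, {\em Weak bimonads and weak
Hopf monads}, arXiv:1002.4493.

\bibitem{BNS} G. B\"ohm, F. Nill and K. Szlach\'anyi, {\em Weak Hopf algebras
I. Integral theory and $C^*$-structure}, J. Algebra 221 (1999), 385--438.

\bibitem{BS} G. B\"ohm and K. Szlach\'anyi, {\em Weak Hopf algebras II.
Representation theory, dimensions, and the Markov trace}, J. Algebra 233
(2000), 156--212.

\bibitem{CHWW} F. Calder\'on, H. Huang, E. Wicks and R. Won, {\em Symmetries of
algebras captured by actions of weak Hopf algebras}, arXiv:2209.11903.

\bibitem{Nill} F. Nill, {\em Axioms for weak bialgebras}, arXiv:math/9805104.

\bibitem{Sch} P. Schauenburg, {\em Weak Hopf algebras and quantum groupoids},
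arXiv:math/0204180.

\bibitem{Street} R. Street, {\em Monoidal categories in, and linking, geometry
and algebra}, arXiv:1201.2991.

\bibitem{Szl} K. Szlach\'anyi, {\em Finite quantum groupoids and inclusions of
finite type}, Fields Inst. Commun. 30 (2001), 393--407.

\bibitem{Tak} M. Takeuchi, {\em Groups of algebras over $A\ox\ol A$}, J. Math.
Soc. Japan 29 (1977), 459--492.

\bibitem{VD} A. Van Daele, {\em Separability idempotents and multiplier
algebras}, arXiv:1301.4398.

\bibitem{VDW} A. Van Daele and S. Wang, {\em Weak multiplier Hopf algebras II.
The source and target algebras}, arXiv:1403.7906.

\bibitem{Zhou} J. Zhou, {\em The weak bialgebra structures on
$\Bbbk^{\oplus n}$}, arXiv:2608.26770.

\end{thebibliography}

\end{document}
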